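# Cosmic acceleration and energy conditions in symmetric teleparallel $f(Q)$ gravity: dust solutions approximate every expansion history

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a nonlinear $f(Q)$ theory does not restrict the large-scale expansion of a spatially flat Universe, even when the matter is dust and the gravitational coupling is almost constant. Fix $f$ and a value $Q_0$ with $f_Q(Q_0)>0$ and $f_{QQ}(Q_0)\neq0$. Then every flat FLRW or diagonal Bianchi I metric is approximated, over its whole lifetime and within any time-dependent tolerance, by exact smooth solutions on which $Q$ stays within the same tolerance of $Q_0$. For an expanding FLRW metric, any finite number of time derivatives can also be matched outside a set of times of arbitrarily small measure. In particular, for $f=\alpha Q^n+\beta$ with $n\ne1$ and $\alpha n>0$, the hybrid expansion law and its deceleration, jerk and statefinder parameters are approximated with matter obeying all four energy conditions. The proof combines new anisotropic flat connections with a controllability argument.

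**Keywords:** FLRW model; $f(Q)$ gravity; energy conditions; backreaction; cosmology.

## I. Introduction

In General Relativity (GR), the accelerated expansion of the Universe requires a cosmological constant or a source with large negative pressure. Modified gravity aims to obtain it from geometry instead. A widely studied example is $f(Q)$ gravity [2, 3], in which the connection is flat and torsion-free and gravity is carried by the non-metricity scalar $Q$.

Models of this kind are often tested through the energy conditions [4, 5]. For a perfect fluid these are

- the null energy condition (NEC), $\rho+p\ge0$;
- the weak energy condition (WEC), $\rho\ge0$ and $\rho+p\ge0$;
- the dominant energy condition (DEC), $\rho\ge|p|$;
- the strong energy condition (SEC), $\rho+p\ge0$ and $\rho+3p\ge0$.

Koussour, Shekh and Bennai [1] combined $f=\alpha Q^n+\beta$, for $n=1,2$, with the hybrid expansion law (HEL) [6] and the trivial connection. They obtained a transition from deceleration to acceleration and a $\Lambda$CDM limit, but the matter in their model violates the SEC. Other homogeneous and isotropic connections exist [7, 8], and for each of them one can reconstruct a special $f$ that mimics $\Lambda$CDM [9].

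The closest work to ours is that of Berrabah [10], who keeps $f$ fixed and uses inhomogeneous connections called moving frames. These contain a free function, so their evolution is not unique. A prescribed Hubble rate is reproduced exactly by solving a differential equation for $Q(t)$. That construction is conditional. It lasts only while the equation has a solution with $f_{QQ}\dot Q\ne0$, and the frame generically becomes singular where this quantity vanishes. It also forces the coupling $1/f_Q$ to evolve. We show in Section III that moving frames with dust cannot even approximate the HEL if $f_Q$ is to approach a constant.

We remove these restrictions, at the price of replacing exact isotropy by arbitrarily good approximation. Our result is global in time, holds for every nonlinear $f$ with $f_Q>0$, includes bounces and anisotropic histories, and keeps $Q$ as close to a constant as one wishes. It is a flexibility theorem in the spirit of Gromov's h-principle [11]. It contrasts with the theorem of Green and Wald [12], according to which small-scale oscillations cannot mimic dark energy in GR. A nonzero trace of the backreaction has been found in $f(R)$ gravity [13]. Here the limiting expansion history is arbitrary.

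Section II gives the field equations. Section III states the theorems and constructs the connections. Section IV proves the theorems. Section V treats the energy conditions and the jerk and statefinder parameters, and Section VI concludes.

## II. Basic formalism of $f(Q)$ gravity

We use the conventions of [1], with action
$$S=\int\Big[-\tfrac12f(Q)+L_m\Big]\sqrt{-g}\,d^4x .$$
A flat torsion-free connection is given locally by four functions $\xi^\sigma$ with nonzero Jacobian:
$$\Gamma^\lambda{}_{\mu\nu}=\frac{\partial x^\lambda}{\partial\xi^\sigma}\,\partial_\mu\partial_\nu\xi^\sigma . \tag{1}$$
Constant affine maps of $\xi$ do not change $\Gamma$. Let $\mathring\Gamma$ be the Levi-Civita connection, $L=\Gamma-\mathring\Gamma$ and $\ell_\mu=L^\lambda{}_{\lambda\mu}$. Then
$$Q=g^{\mu\nu}\big(\ell_\lambda L^\lambda{}_{\mu\nu}-L^\lambda{}_{\sigma\mu}L^\sigma{}_{\nu\lambda}\big), \tag{2}$$
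which equals $6H^2$ for flat FLRW with $\Gamma=0$. Put
$$\phi=f_Q,\qquad V=\tfrac12(f-Q\phi),\qquad Y_{\mu\nu}=L^\lambda{}_{\mu\nu}\partial_\lambda\phi-\ell_{(\mu}\partial_{\nu)}\phi .$$
Flatness gives $Q=-\mathring R-\mathring\nabla_\lambda(g^{\mu\nu}L^\lambda{}_{\mu\nu}-\ell^\lambda)$. Up to a divergence, the gravitational Lagrangian is therefore $\frac12(\phi\mathring R-Y^\lambda{}_\lambda-2V)$. In its metric variation the terms containing $\delta\mathring\Gamma$ cancel, and one obtains the standard covariant equations [3]
$$\phi\,\mathring G_{\mu\nu}+Vg_{\mu\nu}-Y_{\mu\nu}+\tfrac12g_{\mu\nu}Y^\lambda{}_\lambda=T_{\mu\nu}. \tag{3}$$
By diffeomorphism invariance, the connection equation says that the left side of (3) is divergence-free [3]. It thus follows from (3) whenever the matter is conserved.

We work on $I\times\mathbb R^3$, where $I$ is an open interval, with $Q=Q(t)$ and
$$ds^2=-dt^2+\sum_{i=1}^3a_i(t)^2(dx^i)^2,\qquad u_i=\ln a_i,\quad H_i=\dot u_i,\quad v=a_1a_2a_3 . \tag{4}$$
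We make two assumptions throughout.

**(F)** The function $f$ is smooth near $Q_0$, with $\phi_0=f_Q(Q_0)>0$ and $f_{QQ}(Q_0)\ne0$.

**(M)** The matter is a comoving perfect fluid with smooth density $\rho(v)$, $v>0$, and pressure $p=-\rho-v\rho'(v)$. The function $\rho-p$ is not constant on any interval.

Such matter is conserved. Dust, radiation and their mixtures satisfy (M). By (F), $Q$ and $V$ are smooth functions of $\phi$ on an open interval $J_0\subset(0,\infty)$ containing $\phi_0$, and $V''=-1/(2f_{QQ})\neq0$ there.

Define
$$\pi_i=\phi vH_i,\qquad S_i=\sum_{j\ne i}\pi_j,\qquad W=v\Big(V+\frac{\rho-p}{2}\Big),$$
$$E(v,\phi)=\phi v^2(\rho+V),\qquad \Pi=\pi_1\pi_2+\pi_2\pi_3+\pi_3\pi_1-E .$$
Note that $E_v=2\phi W$. For the metric (4),
$$Y_{00}=\dot\phi\Big(\sum_iH_i-\Gamma^k{}_{k0}\Big),\quad Y_{0i}=\tfrac12\dot\phi\,(\Gamma^0{}_{0i}-\Gamma^k{}_{ki}),\quad Y_{ij}=\dot\phi\,(\Gamma^0{}_{ij}-H_ig_{ij}),$$
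where $k$ is summed over spatial values. Taking the $0\mu$ components of (3) and the $ij$ components of its trace reverse, we find that (3) is equivalent to
$$\dot u_i=\frac{\pi_i}{\phi v},\qquad \dot\pi_i=W+\frac{v\dot\phi}{a_i^2}\,\Gamma^0{}_{ii}, \tag{5}$$
$$\Pi=\tfrac12\phi v^2\dot\phi\,\big(g^{ij}\Gamma^0{}_{ij}-\Gamma^k{}_{k0}\big), \tag{6}$$
$$\dot\phi\,\Gamma^0{}_{ij}=0\quad(i\ne j),\qquad \dot\phi\,(\Gamma^0{}_{0i}-\Gamma^k{}_{ki})=0 . \tag{7}$$

We call $y=(u_i,\pi_i,\phi)$ the *state*. A *GR phase* is a time interval on which $\phi$ is constant, $\dot\pi_i=W$ and $\Pi=0$. These are Einstein's equations with coupling $1/\phi$ and cosmological constant $V/\phi$.

## III. Cosmographic solutions

### A. Main results

**Theorem 1.** *Assume (F) and (M). Let $\bar a_1,\bar a_2,\bar a_3$ be smooth positive functions on $I$, and let $\varepsilon$ be a continuous positive function on $I$.*

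*(a) There is a smooth solution $(g,\Gamma)$ on $I\times\mathbb R^3$, with metric (4), such that for all $t\in I$ and all $i$*
$$|\ln(a_i/\bar a_i)|<\varepsilon(t),\qquad |Q-Q_0|<\varepsilon(t).$$

*(b) Suppose that $\bar a_i=\bar a$ for all $i$ and $\bar H=\dot{\bar a}/\bar a>0$. Given $m\in\mathbb N$ and $\varepsilon_0>0$, the solution can be chosen so that, in addition,*
$$\Big|\frac{d^j}{dt^j}\ln\frac{a_i}{\bar a}\Big|<\varepsilon(t),\qquad 1\le j\le m,$$
*for all $t$ outside a set $\mathcal N\subset I$ of measure less than $\varepsilon_0$.*

The Hubble rates in Theorem 1 may be large during short intervals. The next result shows that uniform approximation is also possible with bounded rates.

**Theorem 2.** *Assume (F) and (M). Let $\bar a$ be smooth and positive on a compact interval, with $\rho(\bar a^3)+V(\phi_0)>0$. There is a constant $c_0$ such that, for every large integer $N$, some smooth solution on this interval satisfies*
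$$|\ln(a_i/\bar a)|+|Q-Q_0|\le c_0/N,\qquad |H_i|\le c_0 .$$

Connections with $\Gamma^0{}_{ij}=0$ cannot give these results. This class contains the connection of [1] and all the moving frames of [10], and (5) reduces on it to $\dot\pi_i=W$.

To see the obstruction, suppose that a sequence of such solutions has $a_i\to\bar a$ and $\phi\to\phi_0$ locally uniformly. Then $\pi_i(t)-\pi_i(t_1)$ converges. The identity $u_i(t_2)-u_i(t_1)=\int_{t_1}^{t_2}\pi_i\,dt/(\phi v)$ forces $\pi_i(t_1)$ to converge as well. The limit therefore obeys
$$\phi_0\frac{d^2\bar a^3}{dt^2}=3\bar a^3\Big(V(\phi_0)+\frac{\rho-p}{2}\Big), \tag{8}$$
which leaves only two free constants. If $f$ is linear, then $\dot\phi=0$ and the same argument applies to every connection. Nonlinearity is thus necessary for Theorem 1.

### B. Pulses and their connections

Our building block changes one of the $\pi_i$ and leaves the other two to evolve as in GR. For given functions $\phi(t)$ and $C(t)$, consider
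$$\dot u_i=\frac{\pi_i}{\phi v},\qquad \dot\pi_1=W+\frac{\dot\phi\,C}{S_1},\qquad \dot\pi_2=\dot\pi_3=W,\qquad S_1\ne0 . \tag{9}$$
Using $\dot v=\sum_i\pi_i/\phi$ and $E_v=2\phi W$, we get
$$\dot\Pi=\dot\phi\,(C-E_\phi),\qquad \pi_1=\frac{\Pi+E-\pi_2\pi_3}{S_1}. \tag{10}$$
We may therefore use $\Pi$ as a variable in place of $\pi_1$.

A *pulse along $x^1$* is a smooth solution of (9) on a compact interval $[t_a,t_b]$ with three properties:

- **(P1)** $\dot\phi\ne0$ in the interior, and $\dot\phi$ vanishes to infinite order at both ends.
- **(P2)** $\Pi/\dot\phi$ extends smoothly to $[t_a,t_b]$.
- **(P3)** $C$ is smooth on $[t_a,t_b]$ and has exactly one zero, which is simple.

Pulses along $x^2$ and $x^3$ are defined by permuting indices. By (P1) and (P2), a pulse joins smoothly onto a GR phase at each end.

**Lemma 1.** *Let a curve of states on $I$, with $\phi\in J_0$, consist of a locally finite family of pulses separated by GR phases of positive length. Then there is a smooth flat torsion-free connection on $I\times\mathbb R^3$ whose non-metricity scalar satisfies $f_Q(Q)=\phi(t)$ and for which (5)–(7) hold.*

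*Proof.* Let $Q(t)$ be the required value of the scalar.

*Step 1: a reference connection.* Take the moving frame $\xi^0=\Xi(t)$, $\xi^i=e^tx^i$. Equation (2) gives
$$Q=2\sum_{i<j}H_iH_j-3\Big(\sum_iH_i+\frac{\ddot\Xi}{\dot\Xi}-1\Big).$$
We solve this for $\Xi$, with $\dot\Xi>0$, so that the scalar equals $Q(t)$ on all of $I$. This connection satisfies (5)–(7) in every GR phase. It remains to modify it on each pulse and on two short adjoining intervals, which we call collars. The collars lie in GR phases, and those of different pulses are chosen disjoint.

*Step 2: the metric equations.* Consider a pulse along $x=x^1$. We use the ansatz
$$\xi^0=F(t,x),\qquad \xi^1=X(t,x),\qquad \begin{pmatrix}\xi^2\\ \xi^3\end{pmatrix}=D(t,x)\begin{pmatrix}x^2\\ x^3\end{pmatrix}, \tag{11}$$
where $D=e^{\delta/2}K$ and $\det K=1$. Let $a,b,c\in\{0,1\}$ and $A,B,B'\in\{2,3\}$. By (1), $\Gamma^a{}_{bc}$ is the two-dimensional connection defined by $(F,X)$, and
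$$\Gamma^a{}_{\mu A}=0,\qquad \Gamma^A{}_{BB'}=0,\qquad \Gamma^A{}_{Bb}=(M_b)^A{}_B,\qquad M_b=D^{-1}\partial_bD .$$
Since $\operatorname{tr}M_b=\partial_b\delta$, the matrix $K$ does not enter (5)–(7).

Equations (5) and (6) require $\Gamma^0{}_{11}=c(t)$ and $\Gamma^k{}_{k0}=\gamma(t)$, where
$$c=\frac{a_1^2C}{vS_1},\qquad \gamma=\frac{c}{a_1^2}-\frac{2\Pi}{\phi v^2\dot\phi}.$$
Both functions are smooth on $[t_a,t_b]$, and $c$ has a single simple zero $t_*$. Put $\kappa=\dot c(t_*)$ and
$$\mathcal A(t)=(t-t_*)\exp\int_{t_*}^t\Big(\frac{\kappa}{c(t')}-\frac1{t'-t_*}\Big)dt' .$$
The integrand is smooth, $\dot{\mathcal A}>0$, and $\kappa\mathcal A/\dot{\mathcal A}=c$. Let $\mathcal B=2+\tanh x$, and define $X_\kappa(x)$ by
$$X_\kappa'=\mathcal B'\exp\Big(-\kappa\int_0^x\frac{\mathcal B}{\mathcal B'}\,dx\Big)>0 .$$
On the pulse we take
$$F=\mathcal A(t)\mathcal B(x)+\text{const},\qquad X=X_\kappa(x),\qquad \delta=\ln\frac{\mathcal B}{X_\kappa'}+\int\gamma\,dt .$$
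Then
$$\Gamma^0{}_{11}=\frac{F_{xx}-F_xX_\kappa''/X_\kappa'}{F_t}=\frac{\kappa\mathcal A}{\dot{\mathcal A}}=c,\qquad \Gamma^k{}_{k0}=\partial_t\delta=\gamma,$$
$$\Gamma^0{}_{01}=\frac{\mathcal B'}{\mathcal B}=\frac{X_\kappa''}{X_\kappa'}+\partial_x\delta=\Gamma^k{}_{k1}.$$
The other components in (5)–(7) vanish, so these equations hold on the pulse.

In the collars $\dot\phi=0$, so any extension with $F_tX_x-F_xX_t>0$ satisfies (5)–(7). Write $F=\tilde\Xi(t)+\mathcal A(t)\mathcal B(x)$ and move away from the pulse in two stages.

1. Keep $X=X_\kappa$, extend $\mathcal A$ smoothly and cut it off to zero. Choose $\dot{\tilde\Xi}\ge0$ to vanish on the pulse, to exceed $3|\dot{\mathcal A}|$ wherever $\dot{\mathcal A}\le0$, and to equal $\dot\Xi$ at the end of this stage. Since $1<\mathcal B<3$, we have $F_t>0$.
2. With $F=\Xi+\text{const}$, pass from $X_\kappa$ to $e^tx$ through convex combinations. These keep $X_x>0$.

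Interpolate $\delta$ to $2t$ at the same time. With $K=1$, the connection now equals the reference connection on an outer part of each collar.

*Step 3: the scalar $Q$.* The components $\Gamma^A{}_{bc}$ are the only ones that depend on $x^2,x^3$. They drop out of (2), because they multiply $\ell_A=0$ or $L^b{}_{cA}=0$. The first term of (2) depends on $D$ only through $\delta$. With $\hat H=\operatorname{diag}(H_2,H_3)$, the part of the second term that involves $D$ is
$$\operatorname{tr}\big[(M_0-\hat H)^2\big]+2\operatorname{tr}\big[\hat H(M_0-\hat H)\big]-a_1^{-2}\operatorname{tr}M_1^2=\operatorname{tr}M_0^2-\operatorname{tr}\hat H^2-a_1^{-2}\operatorname{tr}M_1^2 .$$
This extends the $\operatorname{tr}M^2$ term found for moving frames in [10]. Now take
$$K=\begin{pmatrix}1&\psi(t,x)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\w(t)&1\end{pmatrix}.$$
Then $\operatorname{tr}(K^{-1}K_t)^2=2\dot w\psi_t$ and $\operatorname{tr}(K^{-1}K_x)^2=0$. Hence the scalar is $\hat Q(t,x)+2\dot w\psi_t$, where $\hat Q$ is its value for $K=1$.

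The difference $\Delta=Q(t)-\hat Q$ vanishes on the outer parts of the collars. Choose $\dot w\ge0$ positive on a neighbourhood of the times where $\Delta\not\equiv0$, and zero near the two outer ends. Set
$$\psi=\chi(t)\int^t\frac{\Delta}{2\dot w}\,dt',$$
integrating from the earlier outer end. Here $\chi=1$ on the support of $\dot w$, and $\chi=0$ near the later outer end. Then $2\dot w\psi_t=\Delta$ everywhere. Near both outer ends $K$ is a constant matrix, so the connection agrees there with the reference connection. ∎

## IV. Dynamical properties of the model

By Lemma 1, the problem is now finite-dimensional. For an open convex set $O\subset\mathbb R^3$ and an open interval $J\subset J_0$, let
$$\Sigma(O,J)=\{\,y:\ \Pi=0,\ S_1>0,\ u\in O,\ \phi\in J\,\}.$$
By (10), this set has global coordinates $(u,\pi_2,\pi_3,\phi)$, in which it is convex. A *chain* is a finite alternating sequence of GR phases and pulses that begins and ends with a GR phase.

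### A. Case I: Short pulses

Fix a smooth function $h:[0,1]\to[0,1]$ with $h'>0$ in the interior, $h=e^{-1/s}$ near $s=0$, and $h=1-e^{-1/(1-s)}$ near $s=1$. Let $h_0=\int_0^1h(1-h)\,ds$. For a duration $\tau>0$ and parameters $\theta,\eta\neq0$, prescribe
$$\phi=\phi(t_a)+\eta h(s),\qquad \Pi=\frac{\theta}{\tau}\,\frac{h(1-h)}{h_0},\qquad s=\frac{t-t_a}{\tau}. \tag{12}$$
The remaining equations are
$$\frac{du_1}{ds}=\frac{\theta h(1-h)/h_0+\tau(E-\pi_2\pi_3)}{\phi vS_1},\qquad \frac{du_A}{ds}=\frac{\tau\pi_A}{\phi v},\qquad \frac{d\pi_A}{ds}=\tau W, \tag{13}$$
for $A=2,3$. Their solution depends smoothly on the initial state and on $(\tau,\theta,\eta)$, including at $\tau=0$ and $\eta=0$.

Property (P1) is clear. Property (P2) holds because $h(1-h)/h'$ is smooth on $[0,1]$. By (10),
$$\frac{\tau\eta}{\theta}\,C=\frac{1-2h}{h_0}+\frac{\tau\eta}{\theta}\,E_\phi .$$
The function $1-2h$ has a single simple zero, and by (13) $E_\phi$ is bounded in $C^1$ as a function of $s$, locally uniformly in the parameters. So (P3) holds when $|\tau\eta/\theta|$ is small.

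At $\tau=\eta=0$, a pulse along $x^i$ changes $u_i$ and adjusts $\pi_i$ so as to keep $\Pi=0$ at the endpoint. Its endpoint map is the time-$\theta$ flow of
$$Z_i=\frac{U_i}{\phi vS_i},\qquad U_i=\frac{\partial}{\partial u_i}+\frac{e}{S_i}\frac{\partial}{\partial\pi_i},\qquad e=vE_v=2\phi vW. \tag{14}$$
This vector field is defined where $S_i\ne0$ and is tangent to $\Pi=0$.

**Lemma 2.** *Let $y,y'\in\Sigma(O,J)$ and $d>0$. Suppose that the GR phase starting at $y$ remains in $\Sigma(O,J)$ for a time $d$. Then some chain of duration exactly $d$ leads from $y$ to $y'$, with $u\in O$ and $\phi\in J$ throughout.*

*Proof.* Let $\phi'$ be the value of $\phi$ at $y'$. Let $\Sigma'$ be the level set $\phi=\phi'$ in $\Sigma(O,J)$. It is connected and five-dimensional.

*Step 1: any two points of $\Sigma'$ are joined by flows of the $Z_i$.* With $e'=v\,\partial_ve$, we compute
$$[U_i,U_j]=\Big(e'-\frac{e^2}{S_iS_j}\Big)\Big(\frac1{S_j}\frac{\partial}{\partial\pi_j}-\frac1{S_i}\frac{\partial}{\partial\pi_i}\Big). \tag{15}$$
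Let $G\subset\Sigma'$ be the open set where $e\ne0$, $S_2S_3\ne0$ and the $\pi_i$ are pairwise distinct. On $G$ the three products $S_iS_j$ are distinct, so at most one bracket (15) vanishes. Two nonzero brackets and the three $U_i$ span the tangent space. Hence the $Z_i$ and their brackets also span it.

Every point of $\Sigma'$ can be moved into $G$ by arbitrarily short flows. The flow of $Z_1$ changes $v$, so by (M) it reaches a point with $e\ne0$. From there it changes $\pi_1$ strictly monotonically at fixed $\pi_2,\pi_3$, which achieves $S_2S_3\ne0$ and $\pi_1\ne\pi_2,\pi_3$. The flow of $Z_2$ then achieves $\pi_2\ne\pi_3$.

The Chow–Rashevskii theorem [14] states that if a family of vector fields and their iterated brackets span every tangent space of a connected manifold, then any two points are joined by finitely many of their flows, with times of either sign. Apply it on a neighbourhood of each point of $G$. Since flows are local diffeomorphisms, every class of mutually reachable points of $\Sigma'$ is open. By connectedness there is only one class.

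*Step 2: the endpoint can be varied freely.* Fix $z\in G$. Among all compositions of flows that start at $z$ and stay in $G$, choose one, together with flow times, at which the endpoint has maximal rank as a function of those times. Nearby, its image is a submanifold. Every $Z_i$ is tangent to this submanifold, since otherwise one more flow would raise the rank. The brackets are then tangent too, so the rank is five. After a small perturbation, all the flow times are nonzero.

Combining this with Step 1, we can join any point of $\Sigma'$ to $y'$ inside $\Sigma'$ by flows with nonzero times $\theta^*_1,\dots,\theta^*_r$, in such a way that the endpoint map is a submersion at $\theta^*$. Splitting one flow in two if necessary, we take $r$ even.

*Step 3: replacing flows by pulses.* Follow the GR phase from $y$ for the time $d$. If $\phi\ne\phi'$, next apply (13) with $\tau=0$, $\eta=\phi'-\phi$ and a small fixed $\theta\ne0$. We are now in $\Sigma'$, and we continue to $y'$ as in Step 2.

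For $\tau>0$, turn each of these moves into a pulse of duration $\tau$ followed by a GR phase of duration $\tau$. Give the $j$th flow the parameter $\eta_j=(-1)^j\tau$, and shorten the first GR phase so that the total duration remains $d$. The $\eta_j$ sum to zero, so the final value of $\phi$ is $\phi'$.

The final state is a smooth function of $(\theta_1,\dots,\theta_r,\tau)$. At $(\theta^*,0)$ it equals $y'$ and is a submersion in $\theta$. The implicit function theorem gives $\theta(\tau)\to\theta^*$ for which the final state is exactly $y'$. For small $\tau$ every ratio $|\tau\eta/\theta|$ is small, so all the pulses satisfy (P3). The path of $(u,\phi)$ stays close to the limiting path, which is a compact subset of $O\times J$. ∎

### B. Case II: Long pulses

Let $\bar a$ be as in Theorem 1(b). Setting $a_i=\bar a$ and $C=0$ in (9) gives
$$\bar H\dot{\bar\phi}=V(\bar\phi)+\frac{\rho-p}{2}-\bar\phi\,(\dot{\bar H}+3\bar H^2),\qquad \bar\Pi=\bar\phi\,\bar a^6\big(3\bar\phi\bar H^2-\rho-V(\bar\phi)\big). \tag{16}$$
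The first equation is the reconstruction equation of [10]. We call a solution of it a *seed* if $\dot{\bar\phi}\ne0$ and $\bar\Pi\ne0$ throughout its interval.

Seeds exist near every time, with $\bar\phi$ arbitrarily close to $\phi_0$. Indeed, since $V''\ne0$, each right side in (16) vanishes for at most two values of $\bar\phi\in J_0$ at a given time. We choose any other initial value and shorten the interval.

**Lemma 3.** *Suppose a seed is given on $[t_-,t_+]$. For all sufficiently small $d,\zeta>0$ there is a pulse along $x^1$ on $[t_-+d,\,t_+-d]$ with the following properties. Its variables $(u,\pi_2,\pi_3,\phi)$ differ from those of the seed by $O(d+\zeta)$. On $[t_-+2d,\,t_+-2d]$ the difference is $O(\zeta)$ in every $C^m$ norm.*

*Proof.* Take $\phi=\bar\phi$ on the inner interval $[t_-+2d,t_+-2d]$. Extend $\dot\phi$ to the two end pieces without changing its sign and with a bound independent of $d$. Near each endpoint let $|\dot\phi|=s^{-2}e^{-1/s}$, where $s$ is the distance to that endpoint. This gives (P1).

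Let $t_*$ be the midpoint. Choose smooth functions $\chi_\pm\ge0$, supported in the two end pieces, with $\int|\dot\phi\,(t-t_*)|\chi_\pm\,dt=1$. For constants $k_\pm\ge0$, set
$$C=\operatorname{sgn}(\bar\Pi\dot{\bar\phi})\,(t_*-t)\,(\zeta+k_-\chi_-+k_+\chi_+).$$
This gives (P3). Solve (9) in both time directions, starting from the seed's state at $t_*$. On the inner interval, smooth dependence on $\zeta$ gives the $C^m$ estimate.

Let $0\le k_+\le2|\bar\Pi(t_+)|$. By (10), $\Pi$ stays bounded on the later end piece, uniformly in $d$. Hence $(u,\pi_2,\pi_3,\phi)$ changes there by $O(d)$, and $S_1$ stays positive. Moreover,
$$\Pi(t_+-d)=\bar\Pi(t_+)-k_+\operatorname{sgn}\bar\Pi+O(d+\zeta).$$
By the intermediate value theorem, some $k_+$ makes this vanish. We choose $k_-$ in the same way, integrating backwards.

Near either endpoint we now have $\Pi=\int_0^s s'^{-2}e^{-1/s'}R(s')\,ds'$, where $R=\pm(C-E_\phi)$ is smooth. The substitution $1/s'=1/s+\sigma$ gives
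$$\frac{\Pi}{|\dot\phi|}=s^2\int_0^\infty e^{-\sigma}R\Big(\frac{s}{1+s\sigma}\Big)d\sigma .$$
Each $s$-derivative of the integrand is bounded by $e^{-\sigma}$ times a polynomial in $\sigma$. The integral is therefore smooth up to $s=0$, which proves (P2). ∎

### C. Proofs of the theorems

*Proof of Theorem 1(a).* Let $\bar y(t)\in\Sigma(\mathbb R^3,J_0)$ be the state with $u_i=\ln\bar a_i(t)$, $\pi_2=\pi_3=1$ and $\phi=\phi_0$. Choose a locally finite partition of $I$ into intervals $I_l=[t_l,t_{l+1}]$, together with balls $O_l$ and intervals $J_l\ni\phi_0$, such that:

1. $\bar y(t)\in\Sigma(O_l,J_l)$ for $t\in I_l$;
2. $u\in O_l$ and $\phi\in J_l$ imply the inequalities of (a) for all $t\in I_l$;
3. the GR phase starting at $\bar y(t_l)$ stays in $\Sigma(O_l,J_l)$ for the time $t_{l+1}-t_l$.

Such a partition exists. On each piece of a decomposition of $I$ into compact intervals, first fix the sizes of $O_l$ and $J_l$, and then take the mesh fine enough.

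Lemma 2 provides a chain from $\bar y(t_l)$ to $\bar y(t_{l+1})$ on each $I_l$. Consecutive chains meet inside a GR phase, so they join smoothly. Lemma 1 supplies the connection. ∎

*Proof of Theorem 1(b).* Choose the partition so that conditions 1 and 2 hold and each $I_l$ carries a seed with values in $J_l$. This is possible because seeds exist near every time.

Apply Lemma 3 on $I_l$, with parameters $d_l$ and $\zeta_l$. As these tend to zero, the two end states of the pulse converge to points of $\Sigma(O_l,J_l)$. For small $d_l$ and $\zeta_l$, Lemma 2 therefore gives two chains of duration $d_l$. One leads from $\bar y(t_l)$ to the start of the pulse, and the other from the end of the pulse to $\bar y(t_{l+1})$.

Decrease the parameters further, so that the pulse has $(u,\phi)\in O_l\times J_l$, the derivative bounds hold on its inner interval, and $\sum_l4d_l<\varepsilon_0$. Let $\mathcal N$ be the complement of the inner intervals, and apply Lemma 1. ∎

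*Proof of Theorem 2.* Let $Z_0$ be the vector field of GR evolution on $\Pi=0$, and put
$$P=\sqrt{E(\bar a^3,\phi_0)/3},\qquad \vartheta(t)=12P\,(\phi_0\bar a^3\bar H-P).$$
The curve $u_i=\ln\bar a$, $\pi_i=P$, $\phi=\phi_0$ lies in $\Pi=0$ and solves
$$\dot y=Z_0+\frac{\vartheta(t)}{6}\,(Z_1+Z_2+Z_3). \tag{17}$$
Indeed, the $u_i$ components give $\dot u_i=P/(\phi_0v)+\vartheta/(12\phi_0vP)=\bar H$. The $\pi_i$ components then follow from permutation symmetry and tangency to $\Pi=0$.

Divide the interval into $N$ cycles of length $6\tau$, and start on this curve. Each cycle consists of three short pulses, one along each axis. Each pulse has duration $\tau$ and is followed by a GR phase of duration $\tau$. Take $\theta=\tau\vartheta$, with $\vartheta$ evaluated at the start of the cycle, and choose $0<|\eta|\le\tau^2$ small enough for (P3). If $\vartheta=0$, use GR phases in place of the pulses.

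By (13), one cycle changes the state by $6\tau$ times the right side of (17), with a uniform error $O(\tau^2)$. The standard estimate for Euler's method shows that the states between pulses stay within $O(\tau)$ of the curve. During a pulse, $u$ and $\phi$ change by $O(\tau)$, and $\Pi=\vartheta h(1-h)/h_0$ is bounded. So the $H_i$ are bounded independently of $N$. Add a short GR phase before the initial time and apply Lemma 1. ∎

## V. Energy conditions, jerk and statefinder parameters

Consider the model of [1],
$$f=\alpha Q^n+\beta,\qquad \bar a=a_0\Big(\frac t{t_0}\Big)^ke^{b(t/t_0-1)},\qquad k,b>0,\quad t>0 .$$
With the trivial connection, the Friedmann equation gives
$$\rho=\alpha\big(n-\tfrac12\big)(6\bar H^2)^n-\tfrac12\beta,\qquad \bar H=\frac kt+\frac b{t_0}.$$
(Equation (16) of [1] has a different coefficient and power of $H$. The expression above is what follows from Eq. (9) of that paper.) For $n\ne0,\frac12$, the density approaches its limit like $1/t$. Hence $p/\rho=-1-\dot\rho/(3\bar H\rho)\to-1$, and matter of positive density must violate the SEC at late times.

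Moving frames with dust do not help if the coupling is to be nearly constant. For the HEL,
$$\bar a^{-3}\frac{d^2\bar a^3}{dt^2}=9\Big(\frac kt+\frac b{t_0}\Big)^2-\frac{3k}{t^2}.$$
Equation (8) would require this to approach a constant exponentially fast, which it does not. By analyticity, (8) fails on every interval.

Theorem 1, with $m=3$, gives the following instead.

**Corollary 1.** *Let $n\ne1$ and $\alpha n>0$. Let $\beta$ and $Q_0>0$ be arbitrary, and let the matter be dust, $\rho=\rho_0/v$ with $\rho_0>0$. Then there are smooth solutions on $0<t<\infty$ with the following properties.*

1. *The matter satisfies the NEC, WEC, DEC and SEC at all times.*
2. *The scale factors follow the HEL, and $Q$ follows $Q_0$, within any prescribed continuous positive tolerance.*
3. *Outside a set of times of arbitrarily small measure, the shear is below that tolerance. There the deceleration and jerk parameters of $v^{1/3}$ lie within it of*
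$$\bar q=-1+\frac{kt_0^2}{(bt+kt_0)^2},\qquad \bar j=1-\frac{3kt_0^2}{(bt+kt_0)^2}+\frac{2kt_0^3}{(bt+kt_0)^3}.$$

For $0<k<1$, this reproduces the transition to acceleration at $t=t_0(\sqrt k-k)/b$. If the tolerance tends to zero at late times, then $q\to-1$ and $j\to1$ outside the exceptional set. The statefinder pair $\{r,s\}=\{j,(j-1)/(3q-\frac32)\}$ then tends to the $\Lambda$CDM point $\{1,0\}$. Null geodesics of (4) are given by quadratures in the $a_i$ that involve no derivatives. Redshifts and light-travel distances are therefore approximated with no exceptional set.

The approach to $\Lambda$CDM is not, however, a prediction of the theory.

**Corollary 2.** *Assume (F) and (M). Take any two constant-$Q$ solutions with $\phi\in J_0$, one expanding in all directions at $t_1$ and the other at $t_2>t_1$. There is a smooth solution whose metric and scalar $Q$ agree with the first for $t\le t_1$ and with the second for $t\ge t_2$.*

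*Proof.* Join the two states by a segment in the convex set $\Sigma(\mathbb R^3,J_0)$. Use this segment as $\bar y(t)$ in the proof of Theorem 1(a), with $O_l=\mathbb R^3$ and $J_l=J_0$. ∎

For $t\le t_1$ the connection is the reference connection, which does not depend on the later evolution. An exact $\Lambda$CDM past, including its connection, thus has infinitely many smooth futures. The branching found in [10] takes place where $\dot Q\ne0$, whereas here it starts from a solution of Einstein's equations.

Three familiar consequences of the energy conditions in GR also fail, already for dust.

- **Singularities.** Take $I=\mathbb R$, $\bar a=\cosh t$ and $\varepsilon\le1$. The $a_i$ are bounded below, so conservation of spatial momentum bounds the derivative of $t$ along every affinely parametrized geodesic. The spacetime is geodesically complete.
- **Isotropization.** Take $\bar a_i=e^{h_it}$ with distinct constants $h_i>0$. The time-averaged Hubble rates tend to the $h_i$, whatever the effective cosmological constant.
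- **Backreaction.** Theorem 2 has the scaling used in [12]: the metric deviations are $O(1/N)$ and their first derivatives are bounded. In GR, for matter obeying the WEC, the resulting effective stress tensor is traceless and obeys the WEC. Here take $\bar a=1$ and $V(\phi_0)\ge0$. The effective tensor $\phi_0\bar G_{\mu\nu}+V(\phi_0)\bar g_{\mu\nu}-\bar T_{\mu\nu}$ then has negative density and nonzero trace.

## VI. Conclusion

We have shown that, in every $f(Q)$ theory satisfying (F), the exact dust solutions are dense among flat FLRW and diagonal Bianchi I metrics. The approximation is global in time, and the gravitational coupling stays arbitrarily close to a constant. The hybrid expansion law and its cosmographic parameters can therefore be approximated without any violation of the energy conditions by matter. The same is true of every other expanding history, so a fit to the background expansion cannot select $f$ unless the connection is restricted.

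The result has definite limits. The solutions are not exactly isotropic, and their curvature can be large during short intervals. Their connections are smooth but inhomogeneous and obey no bound at spatial infinity, so the construction does not apply to compact spatial sections. We make no claim of stability, and the symmetric cosmological branches are known to suffer from ghosts or strong coupling [15]. It remains open which boundary or regularity conditions on the connection make the cosmological evolution unique.
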